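# Tricritical point and critical relaxation of the Ising $p$-spin glass in a magnetic field

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the boundary of the replica-symmetric phase of the infinite-range Ising $p$-spin glass for every $p\ge3$ and every positive field. The de Almeida–Thouless line is proved to carry exactly one tricritical point. On its high-field branch the instability, static and dynamic lines coincide; on the low-field branch they are strictly separated. We then study the equilibrium mean-field equations of Glauber dynamics without a scaling ansatz or a truncated expansion. On the continuous branch every solution relaxes with an exponent $\nu$ that vanishes as the square root of the distance to the tricritical point. At that point the autocorrelation approaches its limit as $\mathrm{const}/\ln^2t$, with an explicit positive constant.

# 1 Introduction

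In zero field the Ising $p$-spin glass freezes discontinuously, and its dynamic transition precedes the static one [2, 3]. A magnetic field polarizes the spins and induces pair interactions, which favour a continuous transition on the de Almeida–Thouless (AT) line [4]. Kagan and Feigelman [1] studied this competition by expanding the mean-field equations of Glauber dynamics. They found a tricritical field above which the transition is continuous. Assuming a power law, they also obtained a relaxation exponent that vanishes at this field. De Oliveira and Fontanari [5] later located the tricritical point by the replica method. The spherical analogue was solved in [6].

These calculations are local in the order parameter. They do not exclude that a distant glassy solution pre-empts the continuous transition, or that the order of the transition changes several times. Local criteria can indeed fail in mixed models [7]. On the rigorous side, Jagannath and Tobasco [8] showed that a generalized AT line is the phase boundary outside a bounded region of parameters. Lopatto [9] proved that the whole AT line is exact for $p=2$, and Zhou [10] determined the zero-field phases for $p\ge3$. We know of no earlier proof that covers the crossover in a field.

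The dynamics has so far been treated by formal asymptotics. The relation between the exponent and a static parameter $\lambda$ goes back to [11, 12] and was put in general form in [13]. For $\lambda=1$, Götze and Sjögren [14] predicted a $1/\ln^2t$ decay in mode-coupling theory, and Leuzzi and Rizzo [15] obtained the same law from a replicated Landau expansion. We prove these laws for the full single-spin equations of the Ising model. We also prove the non-degeneracy of the tricritical point, on which the logarithmic law depends.

Sections 2 and 3 introduce the model and its self-consistent equations. Section 4 establishes the phase diagram (Theorem 1), and Section 5 the relaxation laws (Theorem 2). Section 6 discusses the results, and two estimates are proved in the appendices. The static result concerns the limiting free energy of the $N$-spin system. The dynamic result, like those of [1], concerns the $N=\infty$ equations, which we take as the starting point.

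# 2 The model

The Hamiltonian is

$$H=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}-b\sum_i\sigma_i ,\qquad \sigma_i=\pm1,\quad b>0 .$$

The couplings are independent centred Gaussians of variance $p!/(2N^{p-1})$. Each spin is resampled from its conditional Gibbs distribution at unit rate. We write

$$\mu=\frac{p}{2T^2},\qquad h=\frac bT,\qquad w=\frac{p-2}{p-1}.$$

For a local field $x$ we put $m=\tanh x$ and $Y=1-m^2$. The letter $Z$ denotes a standard Gaussian variable.

# 3 Self-consistent equations

## 3.1 Statics

A replica-symmetric (RS) saddle point is a solution of

$$q=\mathbb E\tanh^2(h+\sqrt s\,Z),\qquad s=\mu q^{p-1}. \tag{1}$$

We label saddle points by $s>0$ and $a=h/s>0$. These determine $q$, and then $T^2=pq^{p-1}/2s$ and $b=asT$.

Consider the diffusion $dX_v=\tanh X_v\,dv+dB_v$ with $X_0=h+\sqrt sZ$. Put $\Phi(v)=\mathbb E\,m(X_v)^2$ and $A_j(v)=\mathbb E\,Y(X_v)^j$, and write $A_j$ for $A_j(0)$. Since $dm=Y\,dB$, Itô's formula gives

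$$\Phi'(v)=A_2(v),\qquad A_2'(v)=4A_2(v)-6A_3(v),\qquad A_3'(v)=12A_3(v)-15A_4(v). \tag{2}$$

An overlap $r\ge q$ corresponds to the additional field variance $v=\mu r^{p-1}-s$. Define

$$r(v)=q(1+v/s)^{1/(p-1)},\qquad D(v)=r(v)-\Phi(v). \tag{3}$$

The equation $D(v)=0$ is the usual equation for a plateau of the correlation function. The appearance of a root $v>0$ defines the dynamic transition [3]. Note that $D(0)=0$, and that $D(v)>0$ whenever $r(v)\ge1$.

We call a saddle point *stable* if $D'(0)\ge0$, that is, if

$$\rho(a,s):=sA_2/q\le 1/(p-1). \tag{4}$$

Equality defines the AT line. On it the exponent parameter is

$$\lambda=1-\frac{D''(0)}{2A_3}=\frac{2(A_2-A_3)+wA_2/2s}{A_3}>0, \tag{5}$$

and $\lambda=1$ is the tricritical condition (17) of [1].

The limiting free energy is the minimum of the Parisi functional, whose minimizer is unique [16]. The model is RS if this minimizer is a point mass. We use the optimality criterion of [8, Cor. 3.6]. Applied to $\delta_q$, it says that $\delta_q$ is the minimizer if and only if (1) holds and

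$$\int_0^vD\ge0\quad(v>0),\qquad \int_v^s\Big[\Phi_-(v')-q(v'/s)^{1/(p-1)}\Big]dv'\ge0\quad(0\le v<s). \tag{6}$$

Here $\Phi_-(v)=\mathbb E\big[\mathbb E'\tanh(h+\sqrt vZ+\sqrt{s-v}\,Z')\big]^2$, and $\mathbb E'$ averages over an independent copy $Z'$ of $Z$.

The first condition implies stability. The second follows from stability, much as in [9]. Indeed, the Hermite expansion shows that $\Phi_-$ is convex, with $\Phi_-(s)=q$ and $\Phi_-'(s)=A_2$. The integrand is therefore strictly convex and vanishes at $s$, where its slope is $-D'(0)\le0$. So it is positive for $v<s$.

This positivity has a second consequence. Gaussian smoothing decreases $|\tanh|$ pointwise, so

$$\mathbb E\tanh^2(h+\sqrt vZ)\ge\Phi_-(v)>(v/\mu)^{1/(p-1)}\qquad(v<s).$$

A stable saddle point is thus the smallest one, and **there is at most one stable saddle point at given $(T,b)$**.

At fixed $h$ we have $\partial_sq=A_2-2\mathbb E[m^2Y]<A_2$. By (4), $\partial_s\mu>0$ at stable points, so the map $(a,s)\mapsto(T,b)$ is a local diffeomorphism there. Limits of stable saddle points are stable. Hence this map embeds the stable region, together with its boundary the AT line, as a closed subset of the quadrant $T,b>0$. We may therefore draw the phase diagram in the variables $(a,s)$.

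## 3.2 Dynamics

In equilibrium the mean-field equations [1, 12] describe one spin in the field

$$y+\eta(t)+K(t)\sigma(0)-\int_0^tK'(t-t')\sigma(t')\,dt'. \tag{7}$$

Here $y=h+\sqrt sZ$, and the initial spin has conditional mean $\tanh y$. The centred Gaussian noise $\eta$ is independent of both and has covariance $K(|t-t'|)$. At unit rate the spin is resampled, with mean equal to the hyperbolic tangent of (7). Self-consistency requires

$$C(t)=\mathbb E\,\sigma(0)\sigma(t),\qquad K(t)=\mu C(t)^{p-1}-s,\quad\text{that is,}\quad C=r(K). \tag{8}$$

Szamel [17] gives this formulation for the zero-field $p=2$ model, together with the Markov representation used below.

Autocorrelations of reversible dynamics are completely monotone. By a *solution* we therefore mean a solution of (7), (8) of the form $C(t)=q+\int_{[0,\infty)}e^{-\omega t}d\varrho(\omega)$ with $\varrho\ge0$. For integer $p$, the function $K$ is then completely monotone too.

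Suppose first that $K(t)=\sum_ic_i^2e^{-\omega_it}$. Introduce modes

$$dx_i=-\omega_i(x_i-\sigma c_i)\,dt+\sqrt{2\omega_i}\,dB_i .$$

For fixed $y$, the process $(\sigma,x)$ is reversible with respect to

$$\pi(\sigma,dx)\propto e^{\sigma(y+c\cdot x)-|x|^2/2}dx,$$

and in the stationary state $y+c\cdot x(t)$ equals (7). The Dirichlet form is

$$\mathcal E(f)=\pi\big(\mathrm{Var}(f|x)\big)+\sum_i\omega_i\,\pi\big((\partial_if)^2\big). \tag{9}$$

A general $K$ is handled by approximation. After integration by parts, and conditionally on the update times, (7) involves only finitely many values of $K$. Hence $\mathbb E\,\sigma(0)\sigma(t)$ is continuous under pointwise convergence of $K$.

This continuity also gives existence. The measures $\varrho$ of mass $1-q$ and first moment at most $1$ form a compact convex set. The map defined by (7), (8) preserves this set, because $\mathcal E(\sigma)\le1$. By the Schauder–Tychonoff theorem it has a fixed point.

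# 4 Transition lines

Let $a_{AT}(s)$ be the AT line. Let $a_c(s)$ be the infimum of those $a$ for which $\int_0^vD\ge0$ for all $v>0$. Let $a_D(s)$ be the infimum of those $a$ for which $D(v)>0$ for all $v>0$.

**Theorem 1.** *Let $p>2$ be real.*

1. *There is exactly one point $s=s_*$ of the AT line at which $\lambda=1$. One has $\lambda>1$ for $s<s_*$ and $\lambda<1$ for $s>s_*$. At this point $d\lambda/ds<0$, $D'''(0)>0$ and $1<a<\sqrt{8/3}$.*
2. *For $s\ge s_*$ one has $a_{AT}=a_c=a_D$, and on the line itself $D(v)>0$ for all $v>0$.*
3. *For $s<s_*$ one has $a_{AT}<a_c<a_D<\infty$, and at $a=a_D$ the function $D$ has a zero $v>0$.*
4. *For integer $p\ge3$, the model is RS at $(T,b)$ if and only if $(T,b)$ is the image of a point with $a\ge a_c(s)$.*

## 4.1 Basic identities

Put $u=1/s$, and let $\langle\cdot\rangle$ be the average with weight $Y^2e^{ax-ux^2/2}$ on the real line. For even functions one may replace $e^{ax}$ by $\cosh ax$. Define

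$$\kappa(a,s)=-A_2'(0)/A_2=2-6\langle m^2\rangle,\qquad W(a,s)=s\kappa .$$

On the AT line $\rho=1-w$, and (5) becomes

$$1-\lambda=\frac{A_2}{2sA_3}(W-w),\qquad W-w=W+\rho-1. \tag{10}$$

Differentiating an average in $a$ or in $s$ gives its covariance with $x\tanh ax$ or with $x^2/2s^2$. Both increase with $|x|$. Hence

$$\partial_aq>0,\qquad\partial_a\rho<0,\qquad\partial_a\kappa<0,\qquad\partial_s\kappa<0. \tag{11}$$

The Gaussian Poincaré inequality gives $\rho(0,s)\ge1$, and $\rho\to0$ as $a\to\infty$. So $a_{AT}(s)$ is well defined and smooth for all $s>0$.

Integration by parts gives $\langle F'\rangle=\langle F\,(4m+ux-a)\rangle$. Taking $F=1$ and $F=m$ and eliminating $\langle m\rangle$, we find

$$W(a,s)=\frac3{10}\Big[\Big(\frac83-a^2\Big)s+\big\langle4x\tanh x+ax\tanh ax\big\rangle\Big]. \tag{12}$$

Consequently

$$\partial_sW>0\quad\text{for } a^2\le8/3. \tag{13}$$

Formula (12) also shows that $\kappa(1,s)\downarrow1/2$ as $s\to\infty$.

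We need the sign of $W+\rho-1$ outside a strip of values of $a$:

$$W+\rho>1\quad(a\le1),\qquad W+\rho<1\quad(a^2\ge8/3). \tag{14}$$

By (11) it suffices to treat the two boundary values. The case $a^2=8/3$ is proved in Appendix 1.

For $a=1$, the law of $|X_0|$ is that of the diffusion started at the origin and run for time $s$. Let $A(v)$ be the value of $A_2$ at the point $(1,v)$. Then $q=\int_0^sA$ and $-vA'/A=W(1,v)$. By (13), $A(v)<A(s)(s/v)^{W(1,s)}$ for $v<s$. If $W(1,s)<1$, integration gives $q<sA(s)/(1-W)$, which is (14). If $W(1,s)\ge1$ there is nothing to prove.

## 4.2 Absence of a distant solution

Put $\kappa(v)=-A_2'(v)/A_2(v)$ and $V(v)=(s+v)\kappa(v)$, so that $V(0)=W$. On the AT line,

$$D'(v)=A_2\,(1+v/s)^{-w}\Big[1-\exp\Big(-\int_0^v\frac{V(v')-w}{s+v'}\,dv'\Big)\Big]. \tag{15}$$

It is therefore enough to keep $V$ above $w$.

**Lemma 1.** *If $a\le1$, then $V(v)\ge W(1,s+v)$. If $a\ge1$, then $V'(v)>0$ whenever $\kappa(v)>0$.*

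*Proof.* The symmetrized density of $X_v$ is proportional to $e^{-v/2}G_v(x)\cosh x$. Here $G_v$ solves $\partial_vG=\frac12\partial_x^2G$ with

$$G_0(x)=e^{-ux^2/2}\cosh(ax)/\cosh x .$$

Let $\langle\cdot\rangle_v$ be the average with weight $G_v\cosh^{-3}x$. By (2),

$$\kappa(v)=6\langle Y\rangle_v-4,\qquad\kappa'(v)=\kappa(v)^2-16+96\langle Y\rangle_v-90\langle Y^2\rangle_v. \tag{16}$$

The same formulas hold for the comparison solutions of the heat equation used below.

We use the variation-diminishing property of the Gaussian kernel [18]: heat flow does not increase the number of sign changes, and it preserves their arrangement when the number is unchanged.

Let $\phi_\sigma$ be the centred Gaussian density of variance $\sigma$. The ratio $G_0/\phi_s$ decreases in $|x|$ for $a\le1$ and increases for $a\ge1$. Applying the property to $G_0-\mathrm{const}\cdot\phi_s$ shows that the same is true of $G_v/\phi_{s+v}$. Hence $\kappa(v)\ge\kappa(1,s+v)$ for $a\le1$, which is the first claim. For $a\ge1$ the inequality is reversed.

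Now let $a\ge1$. Suppose that $\tilde G$ is a positive even solution with two properties:

- $G_0/\tilde G_0$ is unimodal on $x>0$;
- $\tilde\kappa(v)=\kappa(v)$ at the given $v$.

We claim that $\kappa'(v)\ge\tilde\kappa'(v)$. The difference of the two normalized weights at time $v$ integrates $1$ and $Y$ to zero. Unless it vanishes, it therefore changes sign at least twice on $x>0$. By variation diminishing it does so exactly twice, in the order $(-,+,-)$. Let $Y_1,Y_2$ be the values of $Y$ at the two crossings. The integral of the difference against $(Y-Y_1)(Y-Y_2)$ is negative. So $\langle Y^2\rangle_v$ is no larger than its comparison value, and (16) proves the claim.

Unimodality holds for $\tilde G_0=\cosh(kx)\,e^{-\tilde ux^2/2}$ with $0\le k\le1$ and $0\le\tilde u\le u$. To see this, put $T_k(x)=k\tanh(kx)/x$. The logarithmic derivative of the ratio is $xB(x)$, where

$$B=T_a-T_1-T_k-(u-\tilde u).$$

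We have $xT_k'=-\chi(kx)T_k$, where $\chi(x)=1-2x/\sinh2x$ is increasing. Since $a\ge1\ge k$,

$$xB'\le-\chi(ax)(T_a-T_1-T_k)\le-\chi(ax)B .$$

Thus $B$ cannot pass from negative to positive values.

If $0<\kappa(v)\le1/2$, choose $\tilde G_0=\cosh kx$ with $(1-k^2)/2=\kappa(v)$. Then $\tilde\kappa$ is the constant $(1-k^2)/2$. So $\kappa'(v)\ge0$ and $V'(v)>0$.

If $\kappa(v)>1/2$, then, since $\kappa(v)\le\kappa(1,s+v)$, there is $\sigma\ge s+v$ with $\kappa(1,\sigma)=\kappa(v)$. Choose $\tilde G_0=\phi_{\sigma-v}$. By (11) and (13),

$$V'(v)\ge\kappa(1,\sigma)+(s+v)\,\partial_\sigma\kappa(1,\sigma)\ge\partial_\sigma W(1,\sigma)>0.\qquad\square$$

Take a point of the AT line with $W\ge w$. If $a\ge1$, the lemma gives $V(v)>w$ for all $v>0$. If $a\le1$, the lemma together with (13), (14) and (11) gives

$$V(v)\ge W(1,s)>1-\rho(1,s)\ge1-\rho(a,s)=w .$$

By (15) we conclude that

$$\lambda\le1\quad\Longrightarrow\quad D(v)>0\ \text{ for all }v>0. \tag{17}$$

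## 4.3 Uniqueness of the tricritical point

By (10) and (14), every point of the AT line with $\lambda=1$ has $1<a<\sqrt{8/3}$.

At fixed $a$, the symmetrized law of $X_0$ evolves in $s$ as a diffusion with drift $a\tanh ax$. Put

$$e_j=\mathbb E\big[(a\tanh aX_0-m)\,mY^j\big].$$

Comparison with (2) gives

$$\partial_sq=A_2+2e_1,\qquad\partial_sA_2=-\kappa A_2-4e_2, \tag{18}$$

and hence

$$s\,\partial_s\ln\rho=1-W-\rho-s\,(4e_2/A_2+2e_1/q).$$

For $a>1$ both $e_j$ are positive. At a point with $\lambda=1$ we therefore have $\partial_s\rho<0$, and by (11) $da_{AT}/ds<0$. It follows from (11) and (13) that

$$\frac{dW}{ds}=\partial_sW+\partial_aW\,\frac{da_{AT}}{ds}>0 .$$

Every zero of $W-w$ along the line is thus an upward crossing, so there is at most one.

A zero exists. For small $s$ we have $W\le2s<w$. For large $s$, the bound $A_2\le e^{-s/2}$ at $a=1$ gives $\rho(1,s)\to0$. Then $a_{AT}<1$, and $W>w$ by (14).

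Finally, (15) and Lemma 1 give $D'''(0)=A_2V'(0)/s>0$ at the crossing. This proves part 1 of Theorem 1.

## 4.4 The three lines

Write

$$D(v)=q\big[(1+v/s)^{1/(p-1)}-1\big]-\int_0^vA_2(v')\,dv' .$$

The diffusion $|X_v|$ preserves stochastic order. So $D(v)$ increases strictly with $a$ at fixed $s$ and $v>0$. The integral is at most $(1-q)\min(v,1)$, so $D>0$ for large $a$. For $a<a_{AT}$ we have $D'(0)<0$. Hence $a_{AT}\le a_c\le a_D<\infty$, and part 2 follows from (17).

Let $s<s_*$. On the AT line $D''(0)<0$, so $\int_0^vD<0$ for small $v$. This persists when $a$ is slightly increased, so $a_c>a_{AT}$.

For $a>a_{AT}$ we have $D'(0)>0$, and only a bounded range of $v$ matters. Positivity of $D$ on $v>0$ is therefore an open condition in $a$, and so is positivity of $\int_0^vD$. It follows that $D$ has a positive zero at $a_D$, and that $\int_0^vD$ has one at $a_c$. The latter forces $D$ to take negative values at $a_c$, so $a_c<a_D$. This is part 3. Part 4 follows from (6). $\square$

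The branch $s\ge s_*$ is the high-field one. Along the AT line $b^2=p\,h^2q^{p-1}/2s$. As $s\to0$, (4) gives $h^2=O(s)$ and $b\to0$. As $s\to\infty$, it gives $h^2/s\to\infty$, $q\to1$ and $b\to\infty$.

The bound on $a$ also locates the tricritical point at large $p$. With $a$ bounded, $\rho=1/(p-1)\to0$ forces $s_*\to\infty$. Then $W=w$ and (12) give $a^2\to8/3$. Both $A_1$ and $A_2$ are of order $s^{-1/2}e^{-a^2s/2}$. So (4) yields $a^2s_*/2\sim\ln p$ and $q^{p-1}\to1$, and therefore

$$T_{tr}^2\sim\frac{2p}{3\ln p},\qquad b_{tr}^2\sim p\ln p\qquad(p\to\infty).$$

# 5 Dynamics on the transition line

**Theorem 2.** *Let $p\ge3$ be an integer, and let $C$ be any solution of (7), (8). Then $D(K(\infty))=0$. In particular, $C(t)\to q$ for $a>a_D(s)$ and on the branch $s\ge s_*$ of the AT line. On that branch the following hold.*

1. *For $s>s_*$,*
$$\lim_{t\to\infty}\frac{-tC'(t)}{C(t)-q}=\nu,\qquad\frac{\Gamma(1-\nu)^2}{\Gamma(1-2\nu)}=\lambda,\qquad0<\nu<\tfrac12. \tag{19}$$
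*In particular $C(t)-q=t^{-\nu+o(1)}$. As $s\downarrow s_*$, $\nu\sim\mathrm{const}\cdot\sqrt{s-s_*}$ with a positive constant.*
2. *At the tricritical point,*
$$C(t)-q\sim\frac{4\pi^2A_2A_3}{D'''(0)\,\ln^2t},\qquad D'''(0)=\frac{w(1+w)}{s^2}A_2-16A_2+96A_3-90A_4>0. \tag{20}$$

## 5.1 The low-frequency equation

Let $\theta$ be an exponential random variable of mean one. Put $k_j(z)=\mathbb E\,K(\theta/z)^j$, which is $z$ times the Laplace transform of $K^j$.

For $0\le\epsilon\le1$, call a frequency in the spectrum of $K$ *slow* if it is at most $\epsilon z$. Let $\ell$ be the total weight of the slow frequencies, and let $K_f$ be the contribution of the others. Appendix 2 proves that

$$\mathbb E\,D\big(K(\theta/z)\big)=A_3(\ell)\,\mathrm{Var}\,K(\theta/z)+O\big(\mathbb E\,K_f(\theta/z)^3+z+\epsilon\big), \tag{21}$$

with a constant that depends only on $K(0)$. It also proves the inequality

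$$\mathbb E\,C(\theta/z)\ge q+A_2k_1-A_3k_1^2. \tag{22}$$

Taking $\epsilon=0$ and $z\to0$ in (21) gives $D(K(\infty))=0$.

From now on we work on the branch $s\ge s_*$, where $K(\infty)=0$ by (17). With $\epsilon=0$, equations (21) and (5) give

$$k_1^2=\lambda k_2+O(k_3+z). \tag{23}$$

We show that the error is negligible. The function $r$ is strictly concave and $r'(0)=A_2$. So $\mathbb E\,C(\theta/z)\le q+A_2k_1-c\,k_2$ for some $c>0$. With (22) this gives $A_3k_1^2\ge c\,k_2$.

If $K$ were square integrable, we would have $k_1^2=o(z)$ by the Cauchy–Schwarz inequality, while $k_2\sim z\int K^2$. This is a contradiction. Thus $\int K^2=\infty$, which implies $z=o(k_2)$ and, since $K\to0$, also $k_3=o(k_2)$. We obtain

$$k_1(z)^2/k_2(z)\to\lambda\qquad(z\to0). \tag{24}$$

The following maximum principle replaces the scaling ansatz.

**Lemma 2.** *Let $\psi$ be convex on $(0,\infty)$ with $\psi'<0$. Let $g\ge0$ be $C^1$ on $(0,\infty)$ with $g(1)=0$. Suppose that $\psi$, $g$ and $\psi g$ are integrable near $0$, and that*

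$$(\psi*g)(x)=\lambda\int_0^x\psi g\qquad(x>0).$$

*Then $g=0$ on $(0,1)$.*

*Proof.* Subtract the identity at $1$ from the identity at $x<1$:

$$\int_0^x[\psi(x-y)-\psi(1-y)]\,g(y)\,dy=\int_x^1[\psi(1-y)-\lambda\psi(y)]\,g(y)\,dy .$$

The right side is $o(1-x)$, because $g(y)=O(1-y)$. By convexity the left side is at least $(1-x)\int_0^x|\psi'(1-y)|\,g(y)\,dy$. Divide by $1-x$ and let $x\uparrow1$. $\square$

## 5.2 The power law

Put $\varphi_t(x)=K(tx)/k_1(1/t)$. The function $k_1(z)$ increases and $k_1(z)/z$ decreases. So $\mathbb E\,\varphi_t(\theta/z)$ lies between $\min(1,z)$ and $\max(1,z)$. By (24), the $\varphi_t$ are bounded in $L^2(e^{-zx}dx)$ for each $z>0$ as $t\to\infty$.

The $\varphi_t$ are completely monotone. Every sequence $t\to\infty$ therefore has a subsequence along which they converge, locally uniformly on $(0,\infty)$ with all derivatives, to a completely monotone function $\varphi$. The $L^2$ bound gives convergence of first moments, so $\mathbb E\varphi(\theta)=1$.

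The measures $\varphi_t^2dx$ could develop an atom $\gamma_0\ge0$ at the origin. Allowing for it, (24) becomes

$$[\mathbb E\varphi(\theta/z)]^2=\lambda\,[\mathbb E\varphi(\theta/z)^2+\gamma_0z].$$

Since $\varphi$ is square integrable near $0$, the left side is $o(z)$ as $z\to\infty$. Hence $\gamma_0=0$, and

$$[\mathbb E\varphi(\theta/z)]^2=\lambda\,\mathbb E\varphi(\theta/z)^2\qquad(z>0). \tag{25}$$

Let $\lambda<1$. Then $\varphi$ is not constant, so $\varphi'<0$ everywhere. Let $n_+$ and $n_-$ be the upper and lower limits of $-tK'(t)/K(t)$. Choose a sequence that realizes $n_+$, and put $f=-x\varphi'$. Then $f(1)=n_+\varphi(1)$, so $n_+$ is finite, and $0\le f\le n_+\varphi$.

Applying $z\partial_z$ to (25) gives $\mathbb E\varphi\,\mathbb Ef=\lambda\,\mathbb E[\varphi f]$, with all functions evaluated at $\theta/z$. So $g=n_+\varphi-f$ satisfies $\mathbb E\varphi\,\mathbb Eg=\lambda\,\mathbb E[\varphi g]$. This is the Laplace transform of $\varphi*g=\lambda\int_0^x\varphi g$.

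By Lemma 2 and analyticity, $\varphi\propto x^{-n_+}$. Substitution in (25) gives $\Gamma(1-n_+)^2=\lambda\Gamma(1-2n_+)$ with $n_+<1/2$. The ratio in (19) decreases strictly from $1$ to $0$ on $[0,1/2)$, so $n_+=\nu$. The same argument with $g=f-n_-\varphi$, along a sequence that realizes $n_-$, gives $n_-=\nu$. Since $C=r(K)$, this proves (19).

For small $\nu$ we have $1-\lambda\sim\pi^2\nu^2/6$. The square-root law follows from $d\lambda/ds<0$ at $s_*$.

## 5.3 The tricritical point

For $\lambda=1$, equation (25) says that $\varphi$ has zero variance, so $\varphi\equiv1$. Thus $K$ is slowly varying. By Karamata's theorem [19], $k_j(1/t)\sim K(t)^j$. Also $1/t=o(K(t)^j)$ for every $j$. Equation (23) now gives $\mathrm{Var}\,K(t\theta)=O(K(t)^3)$.

By monotonicity,

$$\mathrm{Var}\,K(t\theta)\ge\mathbb P(\theta\le1)\,\mathbb P(\theta\ge2)\,[K(t)-K(2t)]^2 .$$

Hence $K(t)-K(2t)=O(K(t)^{3/2})$. The increasing function $U=K^{-1/2}$ therefore has bounded increments $U(2t)-U(t)$, and $|U(tx)-U(t)|=O(1+|\ln x|)$.

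With $\vartheta=U(t)/U(tx)$ we have the identity

$$|K(tx)-K(t)|=K(t)^{3/2}\,|U(tx)-U(t)|\,\vartheta(1+\vartheta).$$

Since $U\ge U(0)>0$, we have $\vartheta=O(1+|\ln x|)$. Thus, for all $t,x>0$,

$$|K(tx)-K(t)|\le\mathrm{const}\cdot K(t)^{3/2}(1+|\ln x|)^3. \tag{26}$$

Now use (21) with $z=1/t$ and $\epsilon=K(t)^4$. The slow weight satisfies

$$K(t/\epsilon^2)-K(0)e^{-1/\epsilon}\le\ell\le e^{\epsilon}K(t).$$

In particular $\ell\to0$. Moreover $0\le K_f(tx)\le K(tx)-\ell+\ell\epsilon x$. With (26) this gives

$$\mathbb E\,K_f(t\theta)^3=O\big(K(t)^{9/2}|\ln K(t)|^9\big)=o\big(K(t)^3\big).$$

Since $D$ vanishes to third order at $0$, equation (21) yields

$$\frac{\mathrm{Var}\,K(t\theta)}{K(t)^3}\to\gamma:=\frac{D'''(0)}{6A_3}>0. \tag{27}$$

Put $\psi_t(x)=[K(tx)-K(t)]/K(t)^{3/2}$ and $F(t)=-tK'(t)/K(t)^{3/2}$. By convexity and (26), $F$ is bounded. Let $F_+$ and $F_-$ be its upper and lower limits.

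Along a sequence that realizes $F_+$, pass to a limit $\psi$ of $\psi_t$. The function $-\psi'$ is completely monotone. By (26), (27) and dominated convergence,

$$\mathrm{Var}\,\psi(\theta/z)=\gamma\qquad(z>0).$$

In particular $\psi'<0$. The function $f=-x\psi'$ satisfies $0\le f\le F_+=f(1)$.

Applying $z\partial_z$ shows that $\psi(\theta/z)$ and $f(\theta/z)$ are uncorrelated. Hence $g=F_+-f$ satisfies $\psi*g=\int_0^x\psi g$. Lemma 2 and analyticity give $\psi=-F_+\ln x$. Since $\mathrm{Var}\ln\theta=\pi^2/6$, we find $F_+^2=6\gamma/\pi^2$. The same argument applies to $F_-$.

Thus $tU'(t)=F(t)/2\to\sqrt{6\gamma}/2\pi$, and

$$K(t)\sim\frac{2\pi^2}{3\gamma\ln^2t}.$$

Finally $C-q\sim A_2K$, and (2), (3) give the expression for $D'''(0)$. This proves (20). $\square$

# 6 Conclusions

For every $p\ge3$ the local tricritical condition of [1] has a unique solution, and it decides the global question. On the high-field side no distant solution intervenes, and the AT line is the exact boundary of the RS phase. On the low-field side, as the stable RS solution is followed at fixed $s$ towards the AT line, a plateau solution appears first. Replica symmetry is broken next, strictly before the line is reached.

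On the continuous branch the exponent proposed in [1] holds for every equilibrium solution of the mean-field equations. At the endpoint, where that exponent vanishes, the decay is given by (20). This is the law predicted in [14, 15], here with a coefficient given by Gaussian integrals and proved to be positive.

We have not proved convergence of the finite-$N$ dynamics to (7), (8). On the discontinuous side, $a_D$ is defined by the usual plateau criterion, and we have proved relaxation to $q$ only on the ergodic side of that line. The anomalous response under slow cooling through the tricritical point, which was raised in [1], is not treated here.

# Appendix 1

Let $a^2=8/3$. We prove

$$W\le\frac{2s}{1+2s},\qquad\rho<\frac1{1+2s},$$

which gives the second half of (14). Put $P=\langle xm\rangle$ and $Q=\langle m^2\rangle$, so that $P\ge Q$. Since $\tanh ax\le a\tanh x$ for $x\ge0$, equation (12) gives

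$$\kappa=2-6Q\le2uP. \tag{28}$$

*The bound on $W$.* The ratio $P/Q$ is the mean of $x/m$ under the weight $m^2Y^2\cosh(ax)e^{-ux^2/2}$. It therefore increases with $s$, and we may bound it by its value at $u=0$.

At $u=0$ we have $\kappa=0$, so $Q=1/3$. Integration by parts with $F=x$ gives $4P=1+a\langle x\rangle$. Also

$$\int Y^2e^{ax}dx\propto\Gamma(2+a/2)\,\Gamma(2-a/2)=\prod_{n\ge2}(1-a^2/4n^2)^{-1}.$$

Its logarithmic derivative gives

$$a\langle x\rangle=\frac43\sum_{n\ge2}\frac1{n^2-2/3}<\frac43\sum_{n\ge2}\frac1{n^2-1}=1 .$$

So $P\le\frac32Q$ for all $s$. Now (28) gives $\kappa\le3uQ=u(2-\kappa)/2$, which is the bound on $W$.

*The bound on $\rho$.* The functions $m^2/x^2$ and $Y^2\cosh ax$ decrease in $|x|$. The mean of $x^2$ under the weight above is therefore at most its mean under $x^2\phi_s$, which is $3s$. Since $x/m\le1+x^2/3$, we get $P\le(1+s)Q$. With (28) this yields

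$$Q\ge\frac s{1+4s}. \tag{29}$$

Next,

$$a\tanh ax\ge m+\tfrac53mY\qquad(x\ge0). \tag{30}$$

Indeed, both sides vanish at $0$, and the left side solves $g'+g^2=a^2$. For the right side,

$$g'+g^2-a^2=\tfrac59m^2(5m^4-7m^2-1)\le0 .$$

By (18) and (30), $\partial_sq\ge A_2(1+\frac{10}3Q)$.

Differentiating $A_2=e^{-a^2s/2}\,\mathbb E[(Y^2\cosh ax)|_{x=\sqrt sZ}]$ in $s$ gives

$$-\partial_s\ln A_2=\frac43+\frac u2\big\langle x(4m-a\tanh ax)\big\rangle\ge\frac43+\frac23uQ .$$

By (29), the function $S=q/A_2$ therefore satisfies $S(0)=0$ and

$$S'\ge1+\frac{10s}{3(1+4s)}+\Big(\frac43+\frac2{3(1+4s)}\Big)S .$$

For $S_0=s+2s^2$, the right side exceeds $S_0'$ by

$$\frac{s\,(32s^2-20s+4)}{3(1+4s)}>0 .$$

Hence $S>S_0$ for $s>0$, and $\rho=s/S<1/(1+2s)$.

# Appendix 2

We prove (21) and (22). By Section 3.2 we may take $K$ to be a finite sum of exponentials. All constants below depend only on an upper bound for $K(0)=|c|^2$.

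Fix $y$ and put $m=\tanh y$, $Y=1-m^2$. Let $R_y=\mathbb E[\sigma(0)\sigma(\theta/z)\,|\,y]$. The variational formula for the resolvent is

$$R_y=\sup_f\big\{2\pi(\sigma f)-\pi(f^2)-\mathcal E(f)/z\big\}. \tag{31}$$

We first show that

$$R_y=m^2+Y^2k_1+2m^2Y^2k_2-Y^3k_1^2+O(k_3+z). \tag{32}$$

Under $\pi$, the vector $\xi=x-\sigma c$ is standard Gaussian and independent of $\sigma$. The variable $\tau=\sigma-m$ has mean zero and obeys $\tau^2=Y-2m\tau$. The second term of (9) is the form of the Ornstein–Uhlenbeck operator $\mathcal N=\sum_i\omega_i(\xi_i\partial_i-\partial_i^2)$. We use throughout that $k_1^3\le k_1k_2\le k_3$ and $k_2^2=O(k_3)$.

*Lower bound.* Put

$$d_i=\frac{Yzc_i}{z+\omega_i},\qquad M_{ij}=-\frac{2mYz\,c_ic_j}{z+\omega_i+\omega_j},\qquad\bar x=x-mc=\xi+\tau c,$$

and take

$$f=m+d\cdot\bar x+\tfrac12\big(\bar x\cdot M\bar x-\mathrm{tr}M-Y\,c\cdot Mc\big). \tag{33}$$

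This function depends on $x$ alone, so the first term of (9) vanishes. Its Hermite components in $\xi$ are

$$m+\alpha\tau,\qquad(d+\tau Mc)\cdot\xi,\qquad\tfrac12(\xi\cdot M\xi-\mathrm{tr}M),$$

where $\alpha=Yk_1+2m^2Yk_2$. The functional in (31) therefore equals

$$m^2+Y(2\alpha-\alpha^2)-Y^2k_1-2m^2Y^2k_2-Y\sum_i\Big(1+\frac{\omega_i}z\Big)(Mc)_i^2 .$$

The last sum is

$$4m^2Y^2\sum_{i,j,l}\frac{c_i^2c_j^2c_l^2\;z(z+\omega_i)}{(z+\omega_i+\omega_j)(z+\omega_i+\omega_l)}\le4\sum_{i,j,l}\frac{c_i^2c_j^2c_l^2\;z}{z+\omega_i+\omega_j+\omega_l}=4k_3 .$$

This proves the lower bound in (32). Taking $M=0$ instead gives $R_y\ge m^2+Y^2k_1-Y^3k_1^2$, whose average over $y$ is (22).

*Upper bound.* Let $g$ satisfy $\pi(g|x)=0$. Write

$$\pi(\sigma f)=\pi\big((\sigma-g)f\big)+\pi\big(g\,(f-\pi(f|x))\big)$$

and apply the Cauchy–Schwarz inequality to each term in (31). This gives

$$R_y\le\pi\big((\sigma-g)(1+\mathcal N/z)^{-1}(\sigma-g)\big)+z\,\pi(g^2). \tag{34}$$

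Define the Hermite polynomials $H_n$ by

$$E_\zeta=e^{\zeta c\cdot\xi-\zeta^2|c|^2/2}=\sum_n\zeta^nH_n/n! .$$

They are mutually orthogonal for $(1+\mathcal N/z)^{-1}$, and $\pi(H_n(1+\mathcal N/z)^{-1}H_n)=n!\,k_n$.

For any $\delta$, multiplying $\pi(\sigma,dx)$ by $\tau E_{\delta-\sigma-m}$ gives $\sigma Y/2$ times a Gaussian measure centred at $(\delta-m)c$. The sum over $\sigma$ vanishes. The function

$$g=(1-Yk_1)\,\tau\,\Big(1-\frac Y2\partial_\delta^2\Big)E_{\delta-\sigma-m}\Big|_{\delta=0}$$

is therefore admissible in (34).

Write $g=(1-Yk_1)\sum_ng_nH_n/n!$. Using $\tau(\sigma+m)=Y$, we find

$$g_0=\tau,\qquad g_1=-Y,\qquad g_2=2mY,\qquad|g_n|\le n^22^{n+1}\quad(n\ge3).$$

Also $k_n\le K(0)^{n-3}k_3$ for $n\ge3$. So (34) gives

$$R_y\le m^2+Y^3k_1^2+(1-Yk_1)^2\big(Y^2k_1+2m^2Y^2k_2\big)+O(k_3+z),$$

which completes the proof of (32).

*Freezing the slow modes.* Conditionally on the slow coordinates, the remaining system has kernel $K_f$ and static field $y'=y+\sum_{\rm slow}c_ix_i$. After averaging over $y$, this field has the law of $X_\ell$.

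Dropping the slow terms of (9) increases (31). So the average of (32), with $y'$ and $K_f$ in place of $y$ and $K$, is an upper bound for $\mathbb E\,C(\theta/z)$.

For the lower bound, use (33) with the same replacements. Its derivative in $y'$ is bounded in $L^2(\pi)$. The slow terms of (9) therefore cost only $O(\sum_{\rm slow}c_i^2\omega_i/z)=O(\epsilon)$.

Write $\mathsf k=K_f(\theta/z)$. We have shown that

$$\mathbb E\,C(\theta/z)=\Phi(\ell)+A_2(\ell)\,\mathbb E\mathsf k+\big(2A_2(\ell)-3A_3(\ell)\big)\mathbb E\mathsf k^2+A_3(\ell)\,\mathrm{Var}\,\mathsf k+O(\mathbb E\mathsf k^3+z+\epsilon).$$

By (2), the first three terms equal $\mathbb E\,\Phi(\ell+\mathsf k)+O(\mathbb E\mathsf k^3)$. Moreover $0\le\ell+\mathsf k-K(\theta/z)\le\ell\epsilon\theta$. We may thus replace $\ell+\mathsf k$ by $K(\theta/z)$ at a cost $O(\epsilon)$. Substituting $C=r(K)$ gives (21).
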